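# The number of maximal independent sets in regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilinca and Kahn conjectured that an $n$-vertex $d$-regular graph has at most $3^{n/6}\,2^{n/(2(d-2))}$ maximal independent sets. We show that this fails for every $d\ge 6$, and that for large $d$ even the coefficient of $n/d$ in the exponent is too small. We prove that the optimal bound has the form $3^{n/6}\,2^{\Theta(n/d)}$. For triangle-free graphs we also determine the constant: the optimal bound is $2^{n/4+(1+o(1))n/(2d)}$.

The upper bounds combine graph containers, a stability bound for the number of maximal independent sets, and an entropy argument that counts the possible positions of a large induced matching or triangle matching.

## 1 Introduction

How many independent sets can a regular graph have? Kahn [7] and Zhao [14] proved that disjoint copies of $K_{d,d}$ are extremal among $d$-regular graphs, confirming a conjecture of Alon. Much less is known about the number $\mathrm{MIS}(G)$ of *maximal* independent sets. Without a degree condition, an $n$-vertex graph satisfies $\mathrm{MIS}(G)\le 3^{n/3}$ by Moon and Moser [10], and a triangle-free one satisfies $\mathrm{MIS}(G)\le 2^{n/2}$ by Hujter and Tuza [4].

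Ilinca and Kahn [5] showed that regularity halves both exponents. Let $\mu(d)$ be the supremum of $\frac{1}{|G|}\log \mathrm{MIS}(G)$ over all $d$-regular graphs $G$, where logarithms are to base 2. Let $\mu_\triangle(d)$ be the same supremum over triangle-free $d$-regular graphs. They proved that
$$\mu(d)=\frac{\log 3}{6}+O\Big(\sqrt{\tfrac{\log d}{d}}\Big)\qquad\text{and}\qquad \mu_\triangle(d)=\frac14+O\Big(\sqrt{\tfrac{\log d}{d}}\Big).$$
The container algorithm that Kahn and Park [6] later used for the hypercube can be run in any regular graph, and it reduces both errors to $O(\log^2 d/d)$. As an analogue of the Kahn–Zhao theorem, Ilinca and Kahn proposed the following.

**Conjecture 1.1** ([5, Conjecture 5.2]). *Every $n$-vertex $d$-regular graph $G$ satisfies $\mathrm{MIS}(G)\le 3^{n/6}\,2^{n/(2(d-2))}$.*

When $d\equiv 2\pmod 3$, equality holds for two sets of $(d-2)/3$ disjoint triangles with all edges between the two sets. Ilinca and Kahn also asked for a triangle-free analogue, but had no candidate for it. A few small cliques, such as $K_7$, happen to violate Conjecture 1.1, which says nothing about large $d$. Our first result shows that the conjecture is false there too, and it gives the true order of the second term.

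**Theorem 1.2.** *Conjecture 1.1 is false for every $d\ge 6$. Moreover, as $d\to\infty$,*
$$\frac{\log 24}{9}-o(1)\ \le\ d\Big(\mu(d)-\frac{\log 3}{6}\Big)\ \le\ \frac{\log 24}{6}+o(1).$$

The two constants are $0.5094\ldots$ and $0.7641\ldots$, whereas Conjecture 1.1 predicts $1/2$. We have not closed this gap, and we expect the lower constant to be the right one. For triangle-free graphs we obtain the sharp constant.

**Theorem 1.3.** *As $d\to\infty$,*
$$\mu_\triangle(d)=\frac14+\frac{1+o(1)}{2d}.$$

**Lower bound construction for Theorem 1.2.** Let $d\ge6$ and $m=d-3$. For each $(i,j)\in[d]\times[m]$, take a copy of $K_5$ on vertices $w_{ij},x_{ij}^0,x_{ij}^1,y_{ij}^0,y_{ij}^1$. For every $i$ and all $j\ne j'$, add the edges $x^0_{ij}x^1_{ij'}$ and $y^0_{ij}y^1_{ij'}$. For every $j$, add $d-4$ new vertices, each adjacent to $w_{1j},\dots,w_{dj}$. The resulting graph $G$ is $d$-regular and has $n=m(6d-4)$ vertices.

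Consider the independent sets made of exactly one vertex from each $K_5$. For a fixed $i$, such a set amounts to a word in $\{w,x,y\}^m$, together with one superscript for each of the letters $x,y$ that occurs in the word. The number of possibilities is
$$1+4(2^m-1)+4(3^m-2^{m+1}+1)=4\cdot3^m(1-\delta),\qquad\text{where }\ \delta=(2/3)^m-3^{-m}/4 .$$
Choices for different $i$ do not interact. Distinct sets of this kind extend to distinct maximal independent sets, since no further vertex of a $K_5$ can be added. Hence
$$\log\mathrm{MIS}(G)\ \ge\ \frac{\log3}{6}\,n+\frac{2\log 3}{3}\,m+2d+d\log(1-\delta).\tag{1}$$
As $n/d=(6+o(1))d$ and $\frac16\big(2+\frac23\log3\big)=\frac19\log24$, this gives the lower bound in Theorem 1.2.

To compare (1) with Conjecture 1.1, note that $\frac{n}{2(d-2)}=3d-5-\frac4{d-2}$ and $\frac23\log3>1$. So (1) exceeds the logarithm of the conjectured bound by more than
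$$d\Big(\frac2{d-2}+\log(1-\delta)\Big),$$
which is non-negative when $(1-\delta)^{d-2}\ge1/4$. For $d=6$ we have $(77/108)^4>1/4$. For $d\ge7$ the inequality follows from $\delta\le(2/3)^{d-3}\le 1/(d-2)$. Thus the conjecture fails for all $d\ge6$.

**Lower bound construction for Theorem 1.3.** Let $m=d-1$, and take $4m$ vertices $x_j^0,x_j^1,y_j^0,y_j^1$ with $j\in[m]$. Add the edges $x_j^0x_{j'}^1$ and $y_j^0y_{j'}^1$ for all $j\neq j'$, and the edges $x_j^ay_j^b$ for all $j,a,b$. This graph is $d$-regular and triangle-free. For $a,b\in\{0,1\}$ and $J\subseteq[m]$ with $2\le|J|\le m-2$, the set
$$\{x_j^a:j\in J\}\cup\{y_j^b:j\notin J\}$$
is a maximal independent set. There are $4(2^m-2m-2)$ such sets, so $\mu_\triangle(d)\ge\frac14+\frac{1-o(1)}{2d}$.

**Related problems.** Our upper bounds follow the strategy by which Balogh, Liu, Petříčková and Sharifzadeh [1] found the typical structure of maximal triangle-free graphs. They fix a cheap part of the object and regard the rest as a maximal independent set of an auxiliary graph. A stability form of the Hujter–Tuza bound then forces that graph to be nearly a perfect matching. Kahn and Park [6] used a similar scheme in the hypercube, and Claim 3.2 below is close to their first step. In an arbitrary regular graph the resulting matching can lie in exponentially many positions, and the new part of our argument is to count these.

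For ordinary independent sets, the second-order term $n/(2d)$ was established by Galvin [3] shortly before Zhao's exact result. Theorem 1.3 is its counterpart for maximal independent sets in triangle-free graphs.

**Organization.** Section 2 collects the tools. In Section 3 we prove a general estimate, Lemma 3.1, and deduce the upper bound in Theorem 1.2. Section 4 sharpens this estimate for triangle-free graphs and proves Theorem 1.3.

**Notation.** We write $|G|$ for the number of vertices of $G$. For a vertex set $S$, we write $N(S)$ for the set of vertices with a neighbor in $S$, and $e(S)$ for the number of edges inside $S$. Entropy is denoted by $H$, and the binary entropy function by $h$. Asymptotic notation refers to $d\to\infty$ and is uniform in $G$.

We treat the two theorems together using a parameter $k\in\{2,3\}$. If $k=3$, every graph is *admissible*. If $k=2$, the admissible graphs are the triangle-free ones. Put $\alpha=(\log k)/k$. A *frame* of $G$ is a vertex set inducing a disjoint union of copies of $K_k$, and $\kappa(G)$ is the largest size of a frame.

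## 2 Tools

We begin with the stability bound. Bounds of this type were proved in [1, Lemma 2.4], by Kahn and Park [8], and by Palmer and Patkós [11]. We include a short proof along the lines of [1].

**Lemma 2.1.** *Let $c=1/100$. Every admissible graph $G$ satisfies*
$$\log\mathrm{MIS}(G)\le\alpha|G|-c\,(|G|-\kappa(G)).$$

*Proof.* Let $\theta=7/5$ if $k=2$, and $\theta=\sqrt2$ if $k=3$. Since $\alpha-\log\theta>c$, it suffices to prove
$$\mathrm{MIS}(G)\le\theta^{|G|}\,(2^\alpha/\theta)^{\kappa(G)} .$$
We use induction on $|G|$. Deleting vertices does not increase $\kappa$. If some vertex $v$ has degree at least 3, the bound follows from
$$\mathrm{MIS}(G)\le\mathrm{MIS}(G-v)+\mathrm{MIS}(G-v-N(v))$$
and $\theta^{-1}+\theta^{-4}<1$.

Both sides of the bound are multiplicative over components, so we may now assume that $G$ is a path or a cycle. Equality holds for $K_k$. The bound is clear for $K_1$, and for $K_2$ when $k=3$. In all other cases we show that $\mathrm{MIS}(G)\le(7/5)^{|G|}$. This holds for $P_3,P_4,P_5,C_4,C_5,C_6$, which have $2,3,4,2,5,5$ maximal independent sets respectively. For longer paths, and for longer cycles, the counts satisfy $a_n=a_{n-2}+a_{n-3}$ by Füredi [2], and $(7/5)^{-2}+(7/5)^{-3}<1$. ∎

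Next is a form of the graph container algorithm of Kleitman and Winston [9] and Sapozhenko [13]; see also [5]. For $U,S\subseteq V(G)$ and $L>0$, define
$$C_L(U,S)=\{v:\ v\text{ has fewer than }L\text{ neighbors in }U\setminus N(S)\},$$
$$Z_L(U,S)=\big(U\cap C_L(U,S)\big)\setminus\big(S\cup N(S)\big).$$
Every vertex of $C_L(U,S)$ has fewer than $L$ neighbors in $Z_L(U,S)$. In particular, $Z_L(U,S)$ induces a graph of maximum degree less than $L$.

**Lemma 2.2.** *Let $I$ be a maximal independent set of $G$, and let $U,A\subseteq V(G)$. Suppose that each vertex of $I$ has at most $L/2$ neighbors in $A$. Then there is $S\subseteq I$ with $|S|\le2|U\setminus A|/L$ and $I\subseteq C_L(U,S)$. If moreover $I\subseteq U$, then $I\setminus S$ is a maximal independent set of $G[Z_L(U,S)]$.*

*Proof.* Start with $S=\emptyset$. While some vertex of $I$ has at least $L$ neighbors in $U\setminus N(S)$, add it to $S$. Each step removes at least $L/2$ vertices of $U\setminus A$ from $U\setminus N(S)$. This proves the first assertion.

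If $I\subseteq U$, then $I\setminus S\subseteq Z_L(U,S)$. Any other vertex of $Z_L(U,S)$ has a neighbor in $I$ but none in $S$, so it has a neighbor in $I\setminus S$. ∎

If $G$ is $d$-regular with vertex set $V$ and $|V|=n$, then counting the edges leaving a set $W$ from both sides gives
$$|W|=\frac n2+\frac{e(W)-e(V\setminus W)}{d}.\tag{2}$$

Finally, we use two standard facts about entropy. A random subset $S$ of an $n$-element set satisfies $H(S)\le n\,h(\mathbb E|S|/n)$. If $Q(x\mid z)\ge0$ and $\sum_xQ(x\mid z)\le1$ for every $z$, then Gibbs' inequality says that
$$H(X\mid Z)\le\mathbb E\log\frac1{Q(X\mid Z)}.\tag{3}$$

## 3 Asymptotic result

For the rest of the paper, $d$ is large, $\gamma=d^{-1/9}$, and $G$ is an admissible $d$-regular graph with vertex set $V$ and $|V|=n$. Replacing $G$ by disjoint copies of itself does not change $\frac1n\log\mathrm{MIS}(G)$, so we assume $n\ge d^2$. We also assume $\mathrm{MIS}(G)\ge2^{\alpha n/2+1}$, as otherwise both upper bounds hold.

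**Lemma 3.1.** *There are a fixed matching $M$ of $G$ with a partition $M=M_1\cup\dots\cup M_t$, and jointly distributed random objects consisting of a frame $A$, a set $W\subseteq V$ and a vector $Y\in\{0,1\}^t$, such that the following hold.*

*(i) $M$ misses at most $16\gamma n$ vertices, and $|M_i|\ge(1-\gamma)d$ for every $i$.*

*(ii) The two ends of each edge of $M_i$ can be given the labels $Y_i$ and $1-Y_i$, in a fixed order, so that the label $\ell_v$ of each vertex $v$ satisfies $\mathbb P(\ell_v\ne\mathbf 1_A(v))\le5\gamma$.*

*(iii) $\mathbb E|W\setminus A|=O(\gamma n)$.*

*(iv) We have*
$$\log\mathrm{MIS}(G)\le\frac{\alpha n}2+H(Y)+\frac\alpha d\Big(\frac{(k-1)n}4-\mathbb E\,e(V\setminus W)\Big)+o\Big(\frac nd\Big).$$

Here is the plan. We show that most maximal independent sets $I$ come with a frame $A$ on about half of the vertices. Such an $I$ is then described in three steps.

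- (S1) Record which of $t$ fixed vertices lie in $A$. This is the vector $Y$, and it determines $A$ approximately.
- (S2) Record two very small subsets of $I$. They turn the approximation into a set $W$ of small maximum degree that contains the rest of $I$.
- (S3) Choose a maximal independent set of $G[W]$.

Step (S1) costs $H(Y)$ bits and (S2) costs $o(n/d)$ bits. Step (S3) is controlled by Lemma 2.1.

Call a maximal independent set $I$ *framed* if there is a frame $A$ with $|A|\ge(1/2-\gamma^3)n$ in which every vertex of $I$ has fewer than $\sqrt d$ neighbors.

**Claim 3.2.** *At most $2^{\alpha n/2}$ maximal independent sets are not framed.*

*Proof.* Let $I$ be such a set. Apply Lemma 2.2 with $U=V$, $A=\emptyset$ and $L=\sqrt d$ to obtain $S$, and let $Z=Z_L(V,S)$. As $|S|\le2n/\sqrt d$, there are $2^{O(n\log d/\sqrt d)}$ choices for $S$. By (2), $|Z|\le n/2+n/\sqrt d$.

Every vertex of $I$ has fewer than $\sqrt d$ neighbors in $Z$. Since $I$ is not framed, $\kappa(G[Z])<(1/2-\gamma^3)n$. By Lemma 2.1, the logarithm of the number of choices for $I\setminus S$ is at most
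$$(\alpha-c)|Z|+c\,\kappa(G[Z])\le\frac{\alpha n}2+\frac n{\sqrt d}-c\gamma^3n .$$
The claim follows because $\gamma^3=d^{-1/3}\gg\log d/\sqrt d$. ∎

Fix one suitable frame for each framed set. Let $I$ be a uniformly random framed set, let $A$ be its frame, and put $X_v=\mathbf 1_A(v)$. By Claim 3.2,
$$\log\mathrm{MIS}(G)\le H(I)+1.\tag{4}$$
Since $e(A)\le n$, equation (2) gives
$$e(A)+e(V\setminus A)=2e(A)+d\,(n/2-|A|)\le2\gamma^3dn.\tag{5}$$

**Claim 3.3.** *There are $M_1,\dots,M_t$ and vertices $r_1,\dots,r_t$ such that (i) and (ii) hold with $Y_i=X_{r_i}$.*

*Proof.* Call an edge $uv$ *tight* if $\mathbb P(X_u=X_v)\le\gamma$. By (5), all but at most $2\gamma^2dn$ edges are tight. By Vizing's theorem, there is a matching $M_0$ of tight edges with
$$|M_0|\ge\frac{(1/2-2\gamma^2)dn}{d+1}\ge(1/2-3\gamma^2)n .$$
Call an edge *sound* if it is tight and both its ends are covered by $M_0$. At most $8\gamma^2dn$ edges are not sound. Call a vertex *good* if it lies on at least $(1-\gamma)d$ sound edges. Then all but at most $16\gamma n$ vertices are good.

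Define a pseudometric on $V$ by
$$\rho(u,v)=\min\{\mathbb P(X_u\ne X_v),\ \mathbb P(X_u=X_v)\}.$$
Let $r_1,\dots,r_t$ be a maximal collection of good vertices at pairwise distance greater than $4\gamma$.

First put into $M_i$ every edge of $M_0$ that contains a vertex joined to $r_i$ by a sound edge. Both ends of such an edge are within distance $2\gamma$ of $r_i$, so no edge is placed twice. Two vertices $u,u'$ joined to $r_i$ by sound edges satisfy $\mathbb P(X_u\neq X_{u'})\le2\gamma$, so $uu'$ is not a tight edge. Hence $|M_i|\ge(1-\gamma)d$.

Next, put each remaining edge of $M_0$ with a good end into some $M_i$ for which that end is within distance $4\gamma$ of $r_i$. Now every good vertex is covered, which gives (i).

Every vertex $v$ covered by $M_i$ has $\rho(v,r_i)\le5\gamma$. So we can choose $\ell_v\in\{Y_i,1-Y_i\}$ with $\mathbb P(\ell_v\ne X_v)\le5\gamma$. The ends of an edge of $M_i$ receive opposite labels, because the edge is tight and $11\gamma<1$. ∎

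*Proof of Lemma 3.1.* It remains to construct $W$ and to verify (iii) and (iv). Let $\hat A$ be the set of vertices $v$ covered by $M$ with $\ell_v=1$. This set is determined by $Y$, and $\mathbb E|\hat A\triangle A|\le21\gamma n$. Put $L=cd$, so that $\sqrt d\le L/2$.

Apply Lemma 2.2 with $U=\hat A$. We obtain $S_1\subseteq I$ with $\mathbb E|S_1|=O(\gamma n/d)$ and
$$I\subseteq W_1:=C_L(\hat A,S_1).$$
Each vertex of $W_1$ has at least $d/2$ neighbors outside $\hat A\setminus N(S_1)$. These neighbors lie in $V\setminus A$, in $A\setminus\hat A$, or in $A\cap N(S_1)$. The last set has at most $\sqrt d\,|S_1|$ elements. Therefore
$$\frac d2\,|W_1\setminus A|\le2e(V\setminus A)+d\,|A\setminus\hat A|+d\sqrt d\,|S_1| ,$$
and (5) gives $\mathbb E|W_1\setminus A|=O(\gamma n)$.

Now apply Lemma 2.2 with $U=W_1$. We obtain $S_2\subseteq I$ with $\mathbb E|S_2|=O(\gamma n/d)$ such that $I\setminus S_2$ is a maximal independent set of $G[W]$, where
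$$W:=Z_L(W_1,S_2).$$
As $W\subseteq W_1$, property (iii) holds.

The set $W$ is determined by $(Y,S_1,S_2)$, and $H(S_1)+H(S_2)=O(\gamma n\log d/d)=o(n/d)$. Hence
$$H(I)\le H(Y)+\mathbb E\log\mathrm{MIS}(G[W])+o(n/d).\tag{6}$$

Let $T$ be a largest frame of $G[W]$. By (2), $|T|\le n/2+n/d$. Since $G[W]$ has maximum degree less than $cd$,
$$e(W)\le e(T)+cd\,|W\setminus T|\le\frac{(k-1)n}4+\frac nd+cd\,|W\setminus T| .$$
Lemma 2.1, equation (2) and $\alpha\le 1$ now give
$$\log\mathrm{MIS}(G[W])\le\alpha|W|-c|W\setminus T|\le\frac{\alpha n}2+\frac\alpha d\Big(\frac{(k-1)n}4+\frac nd-e(V\setminus W)\Big).$$
Together with (4), (6) and $n\ge d^2$, this proves (iv). ∎

*Proof of Theorem 1.2.* Only the upper bound remains. Take $k=3$. By (i), $H(Y)\le t\le n/(2(1-\gamma)d)$. So (iv) gives
$$\log\mathrm{MIS}(G)\le\frac{\alpha n}2+\Big(\frac{1+\alpha}2+o(1)\Big)\frac nd ,$$
where $\frac\alpha2=\frac{\log3}6$ and $\frac{1+\alpha}2=\frac{\log24}6$. ∎

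## 4 Proof of Theorem 1.3

From now on $k=2$, so $\alpha=1/2$ and $G[A]$ is a perfect matching. For $v\in A$, we call its unique neighbor in $A$ the *partner* of $v$. By Lemma 3.1(iv), it suffices to prove
$$d\,H(Y)\le\frac{3n}8+\frac12\,\mathbb E\,e(V\setminus W)+o(n).\tag{7}$$
The trivial bound on the left side is about $n/2$. So we must show that a shortage of edges outside $W$ makes the bits of $Y$ partly predictable.

We call the edges of $M$ *pairs*, and we say that the pairs of $M_i$ and their vertices belong to *cluster* $i$. Let $M^*$ consist of the pairs both of whose vertices $v$ satisfy $\mathbb P(v\in W\setminus A)\le\sqrt\gamma$. Let $V^*$ be the set of vertices covered by $M^*$. By (i) and (iii), $|V\setminus V^*|=O(\sqrt\gamma\,n)$. For $v\in V^*$, write $\bar v$ for the other vertex of its pair.

**Definition 4.1.** The objects in 1–3 are fixed, while those in 4 depend on $Y$.

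1. Let $F$ be obtained from $G[V^*]$ by deleting all edges between oppositely labeled vertices of the same cluster.
2. A vertex is a *leaf* if it has exactly one $F$-neighbor and this neighbor lies in a different cluster. The neighbor is called the *stem* of the leaf.
3. Each $v\in V^*$ is assigned at most two *witnesses*. If $v$ has an $F$-neighbor in its own cluster, then one such neighbor is its only witness. Otherwise its witnesses are any $\min\{2,d_F(v)\}$ of its $F$-neighbors.
4. A vertex $v\in V^*$ is *on* if $\ell_v=1$, and *off* otherwise. It is *lonely* if it is off and all its witnesses are on.

Exactly one vertex of each pair is on. A vertex whose witness lies in its own cluster is never lonely. So a lonely vertex is isolated in $F$, or is a leaf, or has two witnesses in other clusters. Let $\Lambda$ be the expected number of lonely vertices.

Labels describe $A$ only approximately, so we first isolate the exceptions. Let $B$ consist of $V\setminus V^*$ together with all $v\in V^*$ such that $\ell_v\ne\mathbf 1_A(v)$ or $v\in W\setminus A$. Each vertex of $V^*$ lies in $B$ with probability at most $2\sqrt\gamma$.

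Call $v\in V^*$ *spoiled* if $v$ or one of its witnesses lies in $B$, or if $v\in A$ and its partner lies in $B$. Distinct vertices have distinct partners, so the number $s$ of spoiled vertices satisfies
$$\mathbb E s\le6\sqrt\gamma\,n+\mathbb E|B|=O(\sqrt\gamma\,n).\tag{8}$$

**Claim 4.2.** *Suppose that $v\in V^*$ is not spoiled.*

*(a) If $v$ is off and not lonely, then $v$ lies on an edge inside $V\setminus W$.*

*(b) If $v$ is on, then $v\in A$, and its partner is an $F$-neighbor of $v$ that is on. Moreover, $v$ does not have two witnesses that are both on.*

*Proof.* A vertex outside $B$ lies in $A$ if it is on, and lies outside $A\cup W$ if it is off. For (a), apply this to $v$ and to a witness that is off.

For (b), the partner of $v$ lies in $A\setminus B$, so it is on. An edge between two vertices that are on was not deleted in forming $F$. Finally, two witnesses that are on would give $v$ two neighbors in $A$. ∎

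There are $|V^*|/2$ vertices that are off, so Claim 4.2(a) and (8) give
$$2\,\mathbb E\,e(V\setminus W)\ge\frac n2-\Lambda-o(n).\tag{9}$$
Thus (7) is a consequence of the following lemma.

**Lemma 4.3.** $\ d\,H(Y)\le\dfrac n2-\dfrac\Lambda4+o(n)$.

To prove it, we reveal the bits of $Y$ in random order, as in Radhakrishnan's proof of Brégman's theorem [12]. We aim to save a quarter of a bit for each lonely vertex. A lonely leaf need not yield any saving in its own cluster, so we first redistribute the demand.

Consider a pair of $M^*$ in which $x$ is on and $y$ is off. Define its *debt* and *credit* by
$$D=\tfrac14\,\mathbf 1[y\text{ is lonely or a leaf}]+\tfrac13\,\mathbf 1[x\text{ is the stem of a leaf that is on}],$$
$$R=\tfrac14\,\mathbf 1[y\text{ is a stem}]+\tfrac13\,\mathbf 1[x\text{ is a leaf}].$$

**Claim 4.4.** *The expectation of $\sum_{M^*}(D-R)$ is at least $\Lambda/4-o(n)$.*

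*Proof.* Consider the terms with coefficient $1/4$. Those in $D$ count the lonely vertices, together with the leaves that are off and whose stem is off. Those in $R$ count the stems that are off. Choose one leaf for each such stem; distinct stems give distinct leaves. The chosen leaf is either off, or spoiled by Claim 4.2(b). So these terms contribute at least $(\#\{\text{lonely vertices}\}-s)/4$.

Now consider the terms with coefficient $1/3$. By Claim 4.2(b), an unspoiled leaf that is on has its stem as its partner, and this stem is on. Distinct vertices have distinct partners, so these terms contribute at least $-s/3$. Apply (8). ∎

Order the clusters uniformly at random, independently of everything else. Let $H_i$ be the entropy of $Y_i$ given the bits of the earlier clusters, averaged over the order. By the chain rule, $\sum_iH_i=H(Y)$.

Each pair of $M^*$ supplies a way to predict the bit of its cluster. Given the order and the earlier bits, say that $v\in V^*$ is *excluded* if at least one of the following holds:

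- (E1) $v$ is isolated in $F$;
- (E2) $v$ has two witnesses, and both lie in earlier clusters and are on;
- (E3) $\bar v$ is the stem of a leaf that lies in an earlier cluster and is on.

Assign a fixed *bias* $b(v)$ to the vertices of each pair as follows.

- If exactly one of them is a leaf, the leaf has bias $-1/3$ and the other vertex has bias $1/4$.
- If neither is a leaf and exactly one is a stem, the stem has bias $1/6$ and the other vertex has bias $-1/4$.
- Otherwise both have bias $0$.

In every case $2^{b(v)}+2^{b(\bar v)}\le2$. Define
$$Q(v)=\begin{cases}0&\text{if }v\text{ is excluded},\\ 1&\text{if }\bar v\text{ is excluded and }v\text{ is not},\\ 2^{b(v)-1}&\text{if neither is excluded}.\end{cases}$$
Then $Q(v)+Q(\bar v)\le1$, and $Q(v)$ serves as a prediction of the probability that $v$ is on.

Now fix the value of $Y$ and a pair in which $x$ is on and $y$ is off. Let $\pi$ be the probability, over the random order, that $y$ is excluded. The definitions give
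$$\begin{aligned}\pi&\ge1/3&&\text{if }y\text{ is lonely and not a leaf},\\ \pi&\ge1/2&&\text{if }x\text{ is the stem of a leaf that is on}.\end{aligned}\tag{10}$$

**Claim 4.5.** $\ \pi+(1-\pi)\,b(x)\ge D-R$.

*Proof.* Write $\Phi=\pi+(1-\pi)b(x)+R$. We must show that $\Phi\ge D$.

**Case 1:** $y$ is a leaf. Either $b(x)=1/4$, or $x$ is also a leaf, in which case $b(x)=0$ and $R\ge1/3$. Either way, $\Phi\ge\frac14+\frac34\pi$. This suffices if $D=1/4$. Otherwise $D=7/12$ and $\pi\ge1/2$, so $\Phi\ge5/8>D$.

In the remaining cases $y$ is not a leaf. By (10), one of the following then holds:

- $D=0$;
- $D=1/4$ and $\pi\ge1/3$;
- $x$ is a stem, $D\le7/12$ and $\pi\ge1/2$.

It is therefore enough to show that $\Phi\ge\pi$ always, and that $\Phi\ge7/12$ when $x$ is a stem and $\pi\ge1/2$.

**Case 2:** $x$ is a leaf and $y$ is not. Here $b(x)=-1/3$ and $R\ge1/3$. So $\Phi\ge4\pi/3$, which gives both requirements.

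**Case 3:** neither vertex is a leaf. Suppose first that $x$ is not a stem. Then either $b(x)=0$, or $b(x)=-1/4$ and $R=1/4$. So $\Phi\ge\pi$.

Suppose now that $x$ is a stem. Then either $b(x)=1/6$, or $b(x)=0$ and $R=1/4$. So $\Phi\ge\pi+(1-\pi)/6$, which is at least $7/12$ when $\pi\ge1/2$. ∎

*Proof of Lemma 4.3.* Call a pair *misled* if its vertex $x$ that is on is excluded for some order of the clusters. By Claim 4.2(b), either $x$ is then spoiled, or $\bar x$ is the stem of a spoiled leaf. So at most $2s$ pairs are misled.

Fix a pair of $M^*$ in cluster $i$. Knowing $Y_i$ is the same as knowing which vertex $x$ of the pair is on. Apply (3) with the prediction
$$Q'=(1-\gamma)Q+\gamma/2 .$$
We always have $\log(1/Q'(x))\le\log(2/\gamma)$. If the pair is not misled, then $\log(1/Q'(x))\le\log(1/Q(x))+2\gamma$, and the average of $\log(1/Q(x))$ over the order is $(1-\pi)(1-b(x))$. This last quantity is never negative, and by Claim 4.5 it is at most $1-(D-R)$. Hence
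$$H_i\le1-\mathbb E(D-R)+2\gamma+\log(2/\gamma)\,\mathbb P(\text{the pair is misled}).$$

Sum this over the pairs of $M^*$, and use $H_i\le1$ for the pairs of $M\setminus M^*$. Each cluster has at least $(1-\gamma)d$ pairs, and $|M|\le n/2$. So Claim 4.4 and (8) give
$$(1-\gamma)\,d\,H(Y)\le\sum_i|M_i|\,H_i\le\frac n2-\frac\Lambda4+o(n)+O\big(\sqrt\gamma\,\log(2/\gamma)\,n\big).$$
Since $\gamma\to0$, the lemma follows. ∎

Lemma 4.3 and (9) imply (7). Substituting (7) into Lemma 3.1(iv), we obtain
$$\log\mathrm{MIS}(G)\le\frac n4+\frac{3n}{8d}+\frac n{8d}+o\Big(\frac nd\Big)=\frac n4+(1+o(1))\frac n{2d}.$$
The second construction in Section 1 gives the matching lower bound, so Theorem 1.3 is proved. ∎
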